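# RIGIDITY AND UNIVERSALITY OF THE QUANTUM POTENTIAL IN SCALAR–TENSOR THEORIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Shojai and Shojai obtained Bohm's quantum potential from a two-scalar theory of gravity by a formal iteration, together with corrections that are not small. We determine when such a derivation succeeds. If the conformal factor has its own kinetic term, no local second-order relation between it and the density holds exactly. If it has none, we classify all such relations, for any number of ghost-free scalars. Independence of the normalization of the density then gives Bohm's formula with no correction. Next we show that no tuning is needed at low density. Every theory in an infinite-dimensional family has exact solutions that follow the Schrödinger equation and obey Bohm's formula with relative error $O(\epsilon^2)$, where $1/\epsilon$ is the length scale. Finally, ghost-free theories in which all scalars propagate can approximate the formula only at the price of an instability. We find the sharp relation between the accuracy and the tachyonic mass.*

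PACS: 04.50.Kd, 03.65.Ta, 04.60.–m

## I. INTRODUCTION

A scalar–tensor theory [1] can be read in more than one conformal frame. In the Einstein frame the mass of a particle depends on the scalar fields. In the Jordan frame the mass is constant and the particle falls freely. De Broglie [2] observed that a spinless quantum particle has the same two descriptions, with the quantum potential [3] fixing the conformal factor. This raises the question whether the quantum potential can be produced by the field equations of a scalar–tensor theory.

F. Shojai and Golshani [4] imposed the required relation with a Lagrange multiplier. In [5] the conformal factor was made dynamical, but the quantum potential was still written into the action. The closest work to ours, and the one we improve on, is that of Shojai and Shojai [6]. They used two scalars and an action containing no derivative of the density. After matching several parameters, they found Bohm's expression as one term of a formal iteration. Their later Weyl–Dirac model [7] also relies on an iteration, and there the mass and Planck's constant are identified with field-dependent quantities. This programme is reviewed in [8], and a related construction in scalar gravity is given in [9].

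Two other lines of work are relevant. Dust with a kinetic term for the square root of its density is a complex scalar field, a fact used to remove caustics from dust and k-essence [10]. In non-relativistic theory, Bohm's term has been singled out among gradient energies by scaling or additivity requirements [11]. Both lines assume a gradient energy for the density from the start.

Here we make no such assumption, and we prove three results.

1. **Exact derivation (Sec. III).** We classify the theories in which the conformal factor and the density obey a local second-order relation, whose form is left unspecified. A scaling symmetry then leaves only Bohm's formula.
2. **Universality (Sec. IV).** A family of theories with two free functions of two variables produces Bohm's formula and the Schrödinger equation for dilute, slowly varying matter. We prove an error bound for exact solutions of the full field equations.
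3. **Sharp obstruction (Sec. V).** If all the scalars propagate and none is a ghost, a good approximation to Bohm's formula forces a fast instability.

## II. QUANTUM POTENTIAL AND CONFORMAL GEOMETRY

We use the signature $(+,-,-,-)$, set $c=1$, and write $(\nabla f)^2=\nabla_\mu f\nabla^\mu f$. An ensemble with density $\rho>0$ and Hamilton–Jacobi function $S$ satisfies

$$(\nabla S)^2=\phi,\qquad \nabla_\mu(\rho\nabla^\mu S)=0, \tag{1}$$

where $\phi>0$ is the squared mass. Its trajectories are geodesics of $\tilde g_{\mu\nu}=\phi g_{\mu\nu}$, so $\phi$ is also the conformal factor. These equations describe classical dust of variable mass. The quantum content of the de Broglie–Bohm theory lies in the further relation

$$\phi=m^2+\hbar^2\frac{\Box\sqrt\rho}{\sqrt\rho}. \tag{2}$$

With it, (1) becomes the Klein–Gordon equation for $\sqrt\rho\,e^{iS/\hbar}$.

In place of $\Box\sqrt\rho/\sqrt\rho$, the third iterate in [6] is

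$$-k_1\sqrt\rho+\frac{\Box\sqrt\rho}{\sqrt\rho}-\frac{1}{k_1\sqrt\rho}\,\Box\!\left(\frac{\Box\sqrt\rho}{\sqrt\rho}\right), \tag{3}$$

with a constant $k_1$. Suppose that $\rho$ changes by a factor of order one over a length $L$. The three terms then have the sizes $|k_1|\sqrt\rho$, $L^{-2}$ and $L^{-4}/(|k_1|\sqrt\rho)$. The second is the geometric mean of the other two, so it cannot dominate both.

To avoid assuming the answer, we say that a theory has a **density law** if all its solutions satisfy

$$\Box\rho=G\big(\rho,(\nabla\rho)^2,\phi\big) \tag{4}$$

for some smooth function $G$ with $\partial G/\partial\phi\ne0$. Thus the density and its derivatives determine the conformal factor, in an unspecified way. Formula (2) is a density law. So is the formula obtained by keeping the first two terms of (3), and so is the exponential mass formula of [12].

We call the law **scale free** if $G(\lambda\rho,\lambda^2y,\phi)=\lambda G(\rho,y,\phi)$ for all $\lambda>0$. This says that the conformal factor does not depend on how the ensemble is normalized.

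## III. SCALAR–TENSOR THEORIES WITH AN EXACT DENSITY LAW

Consider any number of scalars $\Phi^A$, with the Einstein-frame action

$${\cal A}=\int d^4x\sqrt{-g}\left[-\frac{\cal R}{2\kappa}+\frac12K_{AB}\nabla_\mu\Phi^A\nabla^\mu\Phi^B-V+\frac\rho2\big((\nabla S)^2-\phi\big)\right]. \tag{5}$$

Here $K_{AB}$, $V$ and $\phi>0$ are smooth functions of $\Phi$. A theory with a non-minimal coupling $F(\Phi){\cal R}$, $F>0$, takes this form after a conformal transformation and a rescaling of $\rho$. We study two types.

* **Type I.** The matrix $K_{AB}$ is invertible, with any signature. The action of [6] is of this type, except at the one value of its parameter $\omega$ for which an Einstein-frame kinetic term vanishes.
* **Type II.** The fields are $(\phi,\chi^i)$, and $\phi$ has no kinetic term. The remaining matrix $K_{ij}(\phi,\chi)$ is positive definite for all $\phi>0$.

In the frame $\tilde g$, a type II theory is a Brans–Dicke theory with $\omega=-3/2$ and Brans–Dicke field $1/\phi$, with minimally coupled dust. This value of $\omega$ arises automatically in the Palatini formulation [13].

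The equations of motion are the following.

* **The Hamilton–Jacobi and continuity equations** are (1).
* **The scalar field equations** are
$$\nabla_\mu(K_{AB}\nabla^\mu\Phi^B)=\tfrac12\partial_AK_{BC}\nabla_\mu\Phi^B\nabla^\mu\Phi^C-\partial_AV-\tfrac12\rho\,\partial_A\phi. \tag{6}$$
* **The Einstein equations** are ${\cal G}_{\mu\nu}=\kappa T_{\mu\nu}$, with
$$T_{\mu\nu}=\rho\nabla_\mu S\nabla_\nu S+K_{AB}\nabla_\mu\Phi^A\nabla_\nu\Phi^B-g_{\mu\nu}\left(\tfrac12K_{AB}\nabla_\alpha\Phi^A\nabla^\alpha\Phi^B-V\right).$$

For type II, the $\phi$ component of (6) reads

$$\rho=\partial_\phi K_{ij}\nabla_\mu\chi^i\nabla^\mu\chi^j-2\partial_\phi V. \tag{7}$$

**Homogeneous solutions.** We test (4) on the metrics

$$ds^2=dt^2-a(t)^2dx^2-b(t)^2d\Sigma_k^2,$$

where $d\Sigma_k^2$ is a surface of constant curvature $k\in\mathbb R$ and the matter fields depend only on $t$. The matter is then a comoving perfect fluid, with energy density $e$ and pressure $P$. Put $\theta_1=\dot a/a$ and $\theta_2=\dot b/b$. The Einstein equations are

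$$2\theta_1\theta_2+\theta_2^2+\frac k{b^2}=\kappa e,\qquad 2\frac{\ddot b}b+\theta_2^2+\frac k{b^2}=-\kappa P,\qquad \frac{\ddot a}a+\frac{\ddot b}b+\theta_1\theta_2=-\kappa P.$$

The first is a constraint, preserved by the other equations. We satisfy it initially by the choice of $k$. Hence the expansion $\theta=\theta_1+2\theta_2$ and the shear $\sigma^2=\frac23(\theta_1-\theta_2)^2$ can be prescribed independently of each other and of the matter data. The three equations give

$$\dot\theta=-\tfrac13\theta^2-\sigma^2-\tfrac\kappa2(e+3P). \tag{8}$$

Introduce the number density $n=\rho\dot S=\rho\sqrt\phi$ and the momenta $p_A=K_{AB}\dot\Phi^B$. For type I, the state of the matter is $(n,p,\Phi)$. For type II, equation (7) becomes

$$\rho=-\partial_\phi K^{ij}p_ip_j-2\partial_\phi V, \tag{9}$$

where $K^{ij}$ is the inverse matrix.

For the rest of this section we make two assumptions about type II theories. The couplings are real analytic for $\phi>0$ and $\chi$ in a connected domain. There is also at least one point $(\phi,p,\chi)$ with $\rho>0$ and $\partial n/\partial\phi\neq0$. The second assumption only says that the density of the dust is an independent initial datum. Near such a point, $(n,p,\chi)$ are coordinates on the space of states.

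In both types, the matter equations have the form $\dot n=-\theta n$, $\dot p=-\theta p+(\text{function of the state})$, and the scalars move with velocity $K^{-1}p$. They are ordinary differential equations, so every choice of data gives a local solution. Any function $f$ of the state obeys

$$\dot f=\mathsf Lf-\theta\,\mathsf Df,\qquad \mathsf D=n\,\partial_n+p\cdot\partial_p,$$

where the vector field $\mathsf L$ does not involve the metric. Since $\Box f=\ddot f+\theta\dot f$, equation (8) gives

$$\Box f=\sigma^2\,\mathsf Df+(\text{function of the state and of }\theta). \tag{10}$$

Now vary the shear, keeping the state and $\theta$ fixed. The right side of (4) does not change. Therefore a density law requires

$$\mathsf D\rho=0. \tag{11}$$

**Type I.** Here $\rho=n/\sqrt{\phi(\Phi)}$, so $\mathsf D\rho=\rho\ne0$ and there is no density law.

A change of frame does not help. Let $g'=\Omega(\Phi)^2g$ and $\rho'=f(\Phi)\rho$, with $\Omega,f>0$. Then $\mathsf D\rho'=\rho'$, and

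$$\Box'\rho'=\Omega^{-2}\big(\Box\rho'+2\nabla_\mu\ln\Omega\,\nabla^\mu\rho'\big)$$

depends on the shear, while the fields and their first derivatives do not.

**Type II.** From $\mathsf Dn=n$ and (11) we get $\mathsf D\phi=2\phi$. Thus $(2\phi\,\partial_\phi+p\cdot\partial_p)\rho=0$ on an open set. Inserting (9) and separating the powers of $p$, we find

$$\partial_\phi^2V=0,\qquad \partial_\phi\big(\phi\,\partial_\phi K^{ij}\big)=0.$$

By analyticity these identities hold everywhere. The second gives $K^{ij}=A^{ij}(\chi)+B^{ij}(\chi)\ln\phi$. Since $\ln\phi$ takes all real values, positivity forces $B^{ij}=0$. We conclude that

$$K_{ij}=K_{ij}(\chi),\qquad V=U(\chi)-\tfrac12\phi\,r(\chi),\qquad \rho=r(\chi).$$

Now $\partial n/\partial\phi>0$ wherever $r>0$. So we may prescribe any $\chi$ with $r(\chi)>0$, any $v^i=\dot\chi^i$, and any $\phi>0$. Regard $K_{ij}$ as a Riemannian metric on field space, and use a semicolon for its covariant derivative. By (6), the law (4) becomes the identity

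$$r_{;ij}v^iv^j-r^{;i}U_{;i}+\tfrac12\phi\,r^{;i}r_{;i}=G\big(r,(r_{;i}v^i)^2,\phi\big). \tag{12}$$

Setting $v=0$ shows that $r^{;i}r_{;i}=2\,\partial_\phi G(r,0,\phi)$ is a non-vanishing function of $r$ alone. It also shows that $r^{;i}U_{;i}$ is a function of $r$ alone. The quadratic form $r_{;ij}v^iv^j$ depends on $v$ only through $r_{;i}v^i$, so $r_{;ij}$ is proportional to $r_{;i}r_{;j}$.

Define $u(r)$ by $du=dr/(r^{;i}r_{;i})^{1/2}$. Then $u^{;i}u_{;i}=1$, and $u_{;ij}$ is proportional to $u_{;i}u_{;j}$. Differentiating the first relation gives $u^{;i}u_{;ij}=0$, and hence $u_{;ij}=0$.

In Gaussian coordinates $(u,\zeta^a)$ the metric is $du^2+\hat K_{ab}d\zeta^ad\zeta^b$, and $u_{;ab}=\frac12\partial_u\hat K_{ab}$. So $\hat K_{ab}$ depends only on $\zeta$. Since $\partial_uU$ is a function of $u$, the potential also splits into a function of $u$ and a function of $\zeta$.

Finally, use $w=\sqrt r$ as a coordinate instead of $u$, and put $Z(w)=(du/dw)^2$. The matter Lagrangian is

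$${\cal L}_m=\frac\rho2\big((\nabla S)^2-\phi\big)+\frac12Z(w)(\nabla w)^2+\frac12\phi w^2-W(w)+\hat{\cal L}(\zeta,\nabla\zeta). \tag{13}$$

The fields $\zeta$ are spectators, which interact with the others only through gravity. Varying $\phi$ and $w$ gives, on every solution,

$$w=\sqrt\rho,\qquad \phi=\frac{Z(w)\Box w+\frac12Z'(w)(\nabla w)^2+W'(w)}{w}. \tag{14}$$

This is indeed a density law, with $G(w^2,0,\phi)=2w(\phi w-W')/Z$. If the law is scale free, this expression must be $w^2$ times a function of $\phi$. Then $Z$ and $W'/w$ are constants, which we call $\hbar^2>0$ and $m^2\in\mathbb R$. We have proved the following.

> **Theorem 1.** (i) No type I theory has a density law, in any frame $g'=\Omega(\Phi)^2g$, $\rho'=f(\Phi)\rho$.
>
> (ii) A type II theory satisfying the two assumptions above has a density law only if its matter Lagrangian is (13), locally in the part of field space where $\rho>0$. Conversely, (13) has the density law (14).
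>
> (iii) This law is scale free if and only if it is exactly Bohm's formula (2).

With two scalars there are no spectators, and the scale-free theory is unique up to $m$, $\hbar$ and a cosmological constant. It is the Einstein–Klein–Gordon theory in other variables. That rewriting is familiar [2,10], and step (iii) parallels the arguments of [11]. The new point is that the structure (13) is forced by the mere existence of a density law.

Theorem 1 also shows that the corrections in [6] cannot be removed by a better choice of couplings within type I. Moreover, (14) is affine in $\phi$, so no theory covered by the theorem yields the exponential formula of [12] exactly.

## IV. UNIVERSALITY OF THE QUANTUM POTENTIAL

We now drop the requirement of an exact law, and also the scaling symmetry. Take a type II theory with two scalars $(\phi,\chi)$ and smooth couplings $Z(\phi,\chi)>0$ and $V(\phi,\chi)$, where $Z$ is the kinetic coefficient of $\chi$. We assume only the following.

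* **(a)** $V(\phi,0)=\partial_\chi V(\phi,0)=0$. In other words, empty flat space with $\chi=0$ is a solution for every value of the conformal factor.
* **(b)** The function $H(\phi)=-\partial_\chi^2V(\phi,0)$ vanishes at some $\phi=m^2>0$, and at that point $H'>0$ and $H'+2m^2H''>0$.

The squared mass of $\chi$ is $-H/Z$, so (b) says that it changes sign. The last inequality will make the equations hyperbolic. Condition (b) is stable under small changes of the couplings that respect (a). Define

$$\hbar^2=\frac{Z(m^2,0)}{H'(m^2)}, \tag{15}$$

and rescale $\chi$ so that $H'(m^2)=1$.

Let $\psi_0(\tau,\mathbf y)$ be any smooth, spatially periodic, nowhere vanishing solution of the Schrödinger equation

$${\cal S}\psi_0=0,\qquad {\cal S}=2im\hbar\,\partial_\tau+\hbar^2\Delta,\qquad 0\le\tau\le T. \tag{16}$$

We construct solutions of the full theory that follow $\psi_0$.

We use the standard local theory [14] for systems

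$$a^{00}u_{tt}+2a^{0j}\partial_ju_t-a^{jk}\partial_j\partial_ku=b$$

on a three-torus. The coefficients are smooth functions of $(t,\mathbf x,u,\partial u)$, the matrices are symmetric, and $a^{00}$ and $a^{jk}\xi_j\xi_k$ ($\xi\neq0$) are positive definite. Smooth data then have a unique smooth local solution. It continues while $(u,u_t)$ is bounded in $H^5\times H^4$ and $(u,\partial u)$ stays in a compact part of the region where these conditions hold. On a compact time interval of existence, nearby data and parameters give nearby solutions, with any fixed number of derivatives.

**The dilute Lagrangian.** Equations (1) and (7) express $\phi$ and $\rho$ through the other fields. Eliminating them leaves

$${\cal L}_m=\tfrac12Z(X,\chi)(\nabla\chi)^2-V(X,\chi),\qquad \phi=X=(\nabla S)^2,\qquad \rho=2\,\partial_X{\cal L}_m .$$

Write

$$\chi=\nu e^{\ell},\qquad S=-mt+s,\qquad \psi=e^{\ell+is/\hbar},$$

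with a small constant $\nu>0$. By (a), $\nu^{-2}{\cal L}_m$ is smooth in $\nu$ down to $\nu=0$, where it equals

$$\tfrac12e^{2\ell}\big[Z(X,0)(\nabla\ell)^2+H(X)\big]. \tag{17}$$

The stress tensor is $O(\nu^2)$. We first solve the theory (17) in flat space, and then restore $\nu>0$ and gravity.

**Slow variables.** Put $\tau=\epsilon^2t$ and $\mathbf y=\epsilon\mathbf x$, and write $D$ for the gradient in $\mathbf y$. Then

$$X=m^2+\epsilon^2\xi,\qquad \xi=-2ms_\tau-|Ds|^2+\epsilon^2s_\tau^2 .$$

Divided by $\epsilon^2$, the Lagrangian (17) becomes ${\cal L}_0+\epsilon^2{\cal L}_1$, with

$${\cal L}_0=-\tfrac12e^{2\ell}\big[\hbar^2|D\ell|^2+|Ds|^2+2ms_\tau\big]=-\tfrac12\hbar^2|D\psi|^2-m\hbar\,{\rm Im}(\bar\psi\psi_\tau).$$

The function ${\cal L}_1$ is smooth in $(\epsilon^2,\psi,\partial\psi)$ for $\psi\neq0$. At $\epsilon=0$ it is

$${\cal L}_1=\tfrac12e^{2\ell}\big[\hbar^2\ell_\tau^2+s_\tau^2+\tfrac12H''\xi^2-\partial_\phi Z\,\xi\,|D\ell|^2\big],$$

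with the couplings evaluated at $(m^2,0)$. Its Hessian with respect to $(\ell_\tau,s_\tau)$ is $e^{2\ell}\,{\rm diag}(\hbar^2,\,1+2m^2H'')$, which is positive definite by (b).

Regard $\psi$ as a vector in $\mathbb R^2$, and let $\partial_\mu$ denote the derivatives in $(\tau,\mathbf y)$. The Euler–Lagrange equation is

$${\cal S}\psi-\epsilon^2\big[A^{\mu\nu}(\psi,\partial\psi)\,\partial_\mu\partial_\nu\psi+B(\psi,\partial\psi)\big]=0. \tag{18}$$

Here $A^{\mu\nu}=A^{\nu\mu}$ are real symmetric $2\times2$ matrices, obtained from the Hessian of ${\cal L}_1$. Both $A$ and $B$ are smooth in $\epsilon^2$. For small $\epsilon$, $A^{00}$ is uniformly positive on compact sets with $\psi\ne0$, and (18) is a hyperbolic system of the kind described above.

Equation (18) is a singular perturbation of (16), since $\epsilon^2$ multiplies the highest time derivative. Such limits are well known for semilinear Klein–Gordon equations [15]. Here the equation is quasilinear, and we prove the estimate directly.

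**An approximate solution.** Insert $\psi_{\rm a}=\sum_{j=0}^5\epsilon^{2j}\psi_j$ into (18) and expand in $\epsilon^2$. At each order $j\geq1$ we get a linear equation for $\psi_j$, in which ${\cal S}\psi_j$ equals a smooth function determined by $\psi_0,\dots,\psi_{j-1}$. Solve these equations with zero initial data. For small $\epsilon$, $\psi_{\rm a}$ does not vanish. It satisfies (18) up to a residual ${\cal E}$ that is $O(\epsilon^{12})$ with all its derivatives.

Let $\psi=\psi_{\rm a}+Y$ be the exact solution with $Y=Y_\tau=0$ at $\tau=0$. Then

$${\cal P}Y=\epsilon^2F-{\cal E},\qquad {\cal P}={\cal S}-\epsilon^2A^{\mu\nu}(\psi,\partial\psi)\partial_\mu\partial_\nu. \tag{19}$$

The function $F(\tau,\mathbf y,Y,\partial Y)$ is smooth, uniformly in $\epsilon$, and vanishes when $Y=\partial Y=0$.

**The energy estimate.** Let $\langle u,v\rangle={\rm Re}\int\bar uv\,d^3y$, with norm $\|\cdot\|$. Below, $C$ denotes constants independent of $\epsilon$. Suppose that $\psi$ is close to $\psi_0$ in $C^2$, so that the $A^{\mu\nu}$ and their first derivatives are bounded. For any smooth periodic $u$, integration by parts gives

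$$\langle-u_\tau,{\cal P}u\rangle=\frac12\frac d{d\tau}\Big[\hbar^2\|Du\|^2+\epsilon^2\langle u_\tau,A^{00}u_\tau\rangle-\epsilon^2\langle\partial_ju,A^{jk}\partial_ku\rangle\Big]+R_1,$$

$$\langle iu,{\cal P}u\rangle=\frac d{d\tau}\Big[m\hbar\|u\|^2-\epsilon^2\langle iu,A^{00}u_\tau\rangle\Big]+R_2,$$

where $|R_1|+|R_2|\le C\epsilon^2(\|u\|^2+\|Du\|^2+\|u_\tau\|^2)$. We have used $\langle u_\tau,iu_\tau\rangle=\langle iu,\Delta u\rangle=0$ and the symmetry of the matrices.

Let $E[u]$ be the sum of the two differentiated quantities, including the factor $\frac12$ in the first. For small $\epsilon$ it is uniformly equivalent to $\|u\|^2+\|Du\|^2+\epsilon^2\|u_\tau\|^2$. Adding the two identities gives

$$\frac{dE}{d\tau}\le CE+C\epsilon^{-1}\|{\cal P}u\|\,E^{1/2}. \tag{20}$$

Define $N^2=\sum_{|\alpha|\le4}E[\partial^\alpha Y]$, where $\alpha$ runs over time derivatives as well as space derivatives. Every derivative of $Y$ of order at most five has $L^2$ norm at most $CN/\epsilon$. By the embedding $H^2\subset L^\infty$, every derivative of order at most three is bounded pointwise by $CN$.

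Work on an interval where $N\le\epsilon$, so that (20) applies. The operator ${\cal S}$ has constant coefficients, and therefore

$${\cal P}\partial^\alpha Y=\epsilon^2\big([\partial^\alpha,A^{\mu\nu}]\partial_\mu\partial_\nu Y+\partial^\alpha F\big)-\partial^\alpha{\cal E}.$$

The bracket is a sum of products of derivatives of $Y$ of order at most five, with bounded coefficients. Each product has at least one such factor, and at most one factor of order above three. Its $L^2$ norm is thus at most $CN/\epsilon$. Hence $\|{\cal P}\partial^\alpha Y\|\le C\epsilon N+C\epsilon^{12}$, and (20) gives

$$\frac{dN}{d\tau}\le CN+C\epsilon^{11}.$$

At $\tau=0$ we solve (19) for $Y_{\tau\tau}$ and differentiate repeatedly. Each step costs at most a factor $\epsilon^{-2}$. So $\partial_\tau^jY(0)=O(\epsilon^{14-2j})$ for $2\le j\le5$, with all spatial derivatives, and $N(0)\le C\epsilon^4$.

Gronwall's inequality yields $N\le C\epsilon^4$, which is strictly less than $\epsilon$ for small $\epsilon$. The solution therefore continues to $\tau=T$, and

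$$\psi=\psi_0+O(\epsilon^2)\quad\text{in }C^3. \tag{21}$$

**Restoring gravity.** Fix $\epsilon$ and $L>0$, and consider the region

$${\cal K}=\{0\le t\le T/\epsilon^2,\ |\mathbf x|\le L/\epsilon\}.$$

Take an initial ball of radius $L/\epsilon+2T/\epsilon^2+2$. On it, keep the data $(\psi,\partial_t\psi)$ just constructed, with unit lapse and zero shift. Seek a spatial metric $(1+f)^4\delta_{jk}$ and a second fundamental form $\partial_jv_k+\partial_kv_j-\frac23\delta_{jk}\,{\rm div}\,v$, with $f=v=0$ on the boundary.

At $\nu=0$ the Einstein constraints are solved by $f=v=0$. Up to constant factors, their linearizations there are $\Delta f$ and $\Delta v+\frac13{\rm grad}\,{\rm div}\,v$. Both operators are invertible in Hölder spaces under Dirichlet conditions. The implicit function theorem and elliptic regularity give smooth solutions $f,v=O(\nu^2)$.

Cut off $f$ and $v$ within unit distance of the boundary. Place the data on a large torus whose periods are multiples of those of $\psi$, and choose $\partial_tg_{0\mu}$ to satisfy the harmonic gauge condition initially.

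The stress tensor contains only first derivatives of $\psi$, and the equation for $\psi$ contains only first derivatives of $g$. So the reduced Einstein–matter system has a block-diagonal principal part, and it is hyperbolic in the sense above. It is smooth in $\nu$. At $\nu=0$ it is solved by the flat metric and $\psi$. For small $\nu$ it therefore has a solution up to $t=T/\epsilon^2$, which converges to this one as $\nu\to0$.

The gauge condition propagates throughout the domain of dependence of the set where the constraints hold [16]. For small $\nu$ this domain contains ${\cal K}$, so we have an exact solution of the full theory there. Since $\epsilon$ is fixed, we can take $\nu$ so small that its effect on each quantity below is less than $\epsilon^4$.

**The quantum potential.** From (17) and (21),

$$\rho/\nu^2=|\psi_0|^2+O(\epsilon^2)\quad\text{in }C^2$$

in the slow variables. Consequently

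$$\hbar^2\frac{\Box\sqrt\rho}{\sqrt\rho}=-\epsilon^2\hbar^2\frac{\Delta|\psi_0|}{|\psi_0|}+O(\epsilon^4). \tag{22}$$

On the other hand, let $s_0=\hbar\arg\psi_0$. The real part of ${\cal S}\psi_0/\psi_0=0$ is

$$-2m\,\partial_\tau s_0-|Ds_0|^2=-\hbar^2\Delta|\psi_0|/|\psi_0|.$$

Thus $\phi-m^2=\epsilon^2\xi+O(\epsilon^4)$ also equals the right side of (22). The velocity of the dust is $d\mathbf y/d\tau=Ds_0/m+O(\epsilon^2)$. We have proved the following.

> **Theorem 2.** Consider any two-scalar type II theory satisfying (a) and (b), with $\hbar$ given by (15). Fix $\psi_0$ as in (16), and $L>0$. There are constants $C$ and $\epsilon_0$ such that, for $0<\epsilon<\epsilon_0$ and $0<\nu<\nu_0(\epsilon)$, the full field equations have a smooth solution on ${\cal K}$ with $\rho>0$, $\phi>0$ and
> $$\left|\frac\rho{\nu^2}-|\psi_0|^2\right|+\left|\frac{d\mathbf y}{d\tau}-\frac\hbar m D\arg\psi_0\right|\le C\epsilon^2,\qquad \left|\phi-m^2-\hbar^2\frac{\Box\sqrt\rho}{\sqrt\rho}\right|\le C\epsilon^4 .$$
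> The quantum potential itself is given by (22), and is of order $\epsilon^2$.

These theories need not be close to the Klein–Gordon theory. In the uniform dilute state, short waves of $S$ have squared speed $H'/(H'+2m^2H'')$, which can be any positive number.

As an example, take $Z=\phi$ and $V=\frac12\mu^2\chi^2(\phi-\phi^2)$. In the frame $\tilde g$ this is a canonical scalar with potential $\frac12\mu^2\chi^2(1/\phi-1)$. By Theorem 1 it has no exact density law. By Theorem 2 it nevertheless reproduces Bohm's theory at low density, with $m=1$ and $\hbar=1/\mu$.

## V. PROPAGATING CONFORMAL FACTOR AND INSTABILITY

Theorem 1 leaves open whether a type I theory can satisfy (2) approximately. We examine this for positive definite $K_{AB}$, in linear theory with gravity switched off.

Consider a uniform state with density $\rho_0>0$ and constant scalars. By (6), the scalars sit at a critical point of $V+\frac12\rho_0\phi$. Choose field coordinates in which $K_{AB}=\delta_{AB}$ at this point and the Hessian of $V+\frac12\rho_0\phi$ is diagonal, with entries $-\lambda_A$. Put $\gamma_A=\partial_A\phi$. Linearizing (6) gives

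$$(\Box-\lambda_A)\,\delta\Phi^A=-\tfrac12\gamma_A\,\delta\rho. \tag{23}$$

For a plane wave, $\Box$ becomes $z=|\mathbf k|^2-\omega^2$. The conformal factor then responds to the density according to

$$\delta\phi=\Pi(z)\frac{\delta\rho}{2\rho_0},\qquad \Pi(z)=\sum_A\frac{c_A}{\lambda_A-z},\qquad c_A=\rho_0\gamma_A^2. \tag{24}$$

We omit the terms with $c_A=0$.

Bohm's formula corresponds to $\Pi(z)=\hbar^2z$. Its non-relativistic modes have $z\simeq|\mathbf k|^2>0$. If no $\lambda_A$ is positive, then $\Pi(z)\le0$ for $z>0$, which is the wrong sign. This is the sign behind the adiabatic instability of coupled dark-energy models [17].

Suppose instead that the theory achieves a relative accuracy $\eta\in(0,1)$:

$$|\Pi(z)-\hbar^2z|\le\eta\,\hbar^2z\qquad\text{for }0<z\le z_0. \tag{25}$$

Then $\Pi$ has no pole in $[0,z_0]$, and $\Pi(0)=0$. Since $\Pi$ is positive on $(0,z_0]$, its largest pole $\lambda$ exceeds $z_0$. Subtracting from $(\lambda-z)\Pi(z)$ its vanishing value at $z=0$, we obtain

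$$h(z):=\frac{(\lambda-z)\Pi(z)}z=\sum_A\frac{c_A(\lambda-\lambda_A)}{\lambda_A(\lambda_A-z)}.$$

Each non-zero term has the form $1/l_A(z)$, with $l_A$ affine and positive on $[0,z_0]$. The Cauchy–Schwarz inequality gives

$$h'^2=\Big(\sum_A\frac{l_A'}{l_A^2}\Big)^2\le\sum_A\frac1{l_A}\sum_A\frac{l_A'^2}{l_A^3}=\frac12hh''.$$

Thus $(1/h)''=(2h'^2-hh'')/h^3\le0$, and concavity gives

$$\frac{2}{h(z_0/2)}\ge\frac1{h(0)}+\frac1{h(z_0)}.$$

Inserting the bounds (25), we find

$$\frac{1+\eta}{1-\eta}\ge\frac{(2\lambda-z_0)^2}{4\lambda(\lambda-z_0)},$$

which is equivalent to

$$\lambda\ge\lambda_*:=\frac{z_0}2\left(1+\sqrt{\frac{1+\eta}{2\eta}}\right). \tag{26}$$

Equality is attained by

$$\Pi(z)=\hbar^2(1+\eta)\frac{\lambda_*(\lambda_*-z_0)\,z}{(\lambda_*-z)(z+\lambda_*-z_0)}.$$

Indeed, $\Pi/(\hbar^2z)$ has its maximum $1+\eta$ at the two ends of the interval and its minimum $1-\eta$ at the midpoint. Its partial fractions have the form (24), with two positive coefficients. So it is realized by two scalars with suitable $V$ and $\phi$.

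It remains to check that this pole is an instability of the coupled system. For uniform perturbations at fixed $n=\rho\sqrt\phi$ we have $\delta\rho=-\rho_0\,\delta\phi/(2\phi)$. Equation (23), with all the fields included, becomes

$$\delta\ddot\Phi^A=\lambda_A\,\delta\Phi^A+\frac{\rho_0}{4\phi}\,\gamma_A\sum_B\gamma_B\,\delta\Phi^B .$$

The last term is a positive semidefinite matrix acting on $\delta\Phi$. So the largest eigenvalue on the right is at least $\lambda$.

> **Theorem 3.** Suppose that a uniform state of a type I theory with positive definite $K_{AB}$ satisfies (25) in flat space. Then, for any number of scalars, one of the squared masses $-\lambda_A$ is at most $-\lambda_*$. The state has a mode growing at a rate of at least
> $$\sqrt{\lambda_*}\ \ge\ \sqrt{z_0}\,(8\eta)^{-1/4}.$$
> The mass bound is sharp, and it is attained with two scalars.

Since $\lambda_*>z_0$, the growth time is shorter than the time light needs to cross the smallest length $z_0^{-1/2}$ on which Bohm's formula is reproduced.

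## VI. CONCLUSION

The proposal of [6] was that the form of the quantum potential should follow from the equations of motion of a scalar–tensor theory. We have shown that it does, provided that the conformal factor has the Brans–Dicke parameter $-3/2$. In that case the existence of any scale-free density law gives

$${\cal M}^2=\phi=m^2+\hbar^2\frac{\Box\sqrt\rho}{\sqrt\rho}$$

exactly. Without assuming any law, the same formula emerges at low density from every theory satisfying (a) and (b), with relative error $O(\epsilon^2)$. The mass is set by the point at which the second scalar becomes massless, and $\hbar$ by the ratio (15). No cosmological constant is needed. When all the scalars propagate, an exact law is impossible, and in the ghost-free case an approximate one forces the instability (26).

These results have definite limits. We have not treated higher-derivative couplings or further auxiliary fields. Theorem 2 concerns prepared initial data, wave functions without nodes, and densities so low that self-gravity does not affect the limiting equation. Theorem 3 is a linear statement in flat space. As in [6], the matter is an ensemble of single particles, and neither entanglement nor the quantization of the metric is addressed.
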